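\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thml}{Theorem}
\renewcommand{\thethml}{\Alph{thml}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\DJs}{\mathit{DJ}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\holim}{\operatorname{holim}}
\newcommand{\hocolim}{\operatorname{hocolim}}
\newcommand{\hl}[1]{\operatorname{lim}^{#1}}

\begin{document}

\title{Homotopy uniqueness of $p$-completed Davis--Januszkiewicz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

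\begin{abstract}
We show that the $p$-completion of a Davis--Januszkiewicz space need not be determined by its cohomology ring, which answers a question of Notbohm and Ray. We determine when uniqueness holds for all simplicial complexes of dimension at most three at every prime, and for all flag complexes at almost every prime. For an arbitrary complex, uniqueness is restored by the existence of one unstable Adams operation of degree divisible by $p$.
\end{abstract}

\maketitle

To a finite simplicial complex $K$ with vertex set $V$, M. Davis and T. Januszkiewicz \cite{DJ} attached a homotopy type whose cohomology is the Stanley--Reisner ring
$$
\Z[K]=\Z[x_v : v\in V]\big/\big(\textstyle\prod_{v\in I}x_v : I\notin K\big),\qquad \deg x_v=2 .
$$
It is the homotopy type of the Borel construction on any quasitoric manifold with underlying complex $K$. V. Buchstaber and T. Panov \cite{BP} identified it with the union $\DJs(K)$ of the coordinate subproducts $(\mathbb{C}P^\infty)^\sigma$, $\sigma\in K$.

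After completion at a prime, the classifying spaces of many compact Lie groups are determined by their cohomology \cite{DMW}. D. Notbohm and N. Ray asked how far this is true of $\DJs(K)$; see also \cite{Pa}. They proved rational uniqueness when $\Z[K]$ is a complete intersection \cite{NR1}. They then took up the problem prime by prime, and proved uniqueness of the $p$-completion when $K$ is a join of skeleta of simplices \cite{NR2}. We know of no later published progress on the $p$-adic problem, which is the subject of this paper.

By a \emph{$p$-adic realization} of $K$ we mean a $p$-complete space $X$ with an isomorphism of graded $\Z_p$-algebras $H^*(X;\Z_p)\cong\Z_p[K]$. We call $K$ \emph{$p$-rigid} if every such space is homotopy equivalent to $\DJs(K)^\wedge_p$. It turns out that many complexes, including boundaries of polytopes, are not $p$-rigid for any $p$. What distinguishes $\DJs(K)^\wedge_p$ from the other realizations is a self-map. An \emph{unstable Adams operation of degree $k$} on $X$ is a map $X\to X$ which acts on $H^2(X;\Z_p)$ as multiplication by $k$. The first result is proved below as Theorem \ref{adams}.

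\begin{thml}
Let $K$ be any finite simplicial complex. A $p$-adic realization of $K$ is homotopy equivalent to $\DJs(K)^\wedge_p$ if and only if it admits an unstable Adams operation whose degree is a nonzero multiple of $p$.
\end{thml}

The next two results, Theorems \ref{lowdim} and \ref{flag}, decide rigidity in terms of $K$ alone. We write $\st a$ for the closed star of a vertex, and take complements in the geometric realization of $K$. A \emph{non-edge} is a pair of vertices which is not a face.

\begin{thml}
A complex $K$ of dimension at most $3$ is $p$-rigid if and only if
\begin{enumerate}[(i)]
\item $H^2(K\smallsetminus\st a;\Z_p)=0$ for every vertex $a$, and
\item $H^3(K\smallsetminus(\st a\cap\st b);\Z_p)=0$ for every non-edge $\{a,b\}$.
\end{enumerate}
\end{thml}

Thus all graphs and all connected closed surfaces are $p$-rigid, whereas a triangulated $3$-sphere is $p$-rigid exactly when its graph has diameter at most $2$.

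Recall that $K$ is \emph{flag} if every set of pairwise adjacent vertices is a face. Call a nonempty set $I\subseteq V$ \emph{irreducible} if the non-edges contained in $I$ form a connected graph on $I$. Let $C(I)$ be the set of vertices which form a non-edge with some element of $I$, and let $K_{C(I)}$ be the full subcomplex on $C(I)$. A pair $(I,i)$ is \emph{critical} if $I$ is irreducible and either $\#I\le2$ and $i=\#I+1$, or $\#I\ge3$ and $i\ge\#I+1$.

\begin{thml}
For a flag complex $K$ of any dimension, the following are equivalent.
\begin{enumerate}[(i)]
\item $K$ is $p$-rigid for some prime $p$.
\item $K$ is $p$-rigid for all but finitely many primes $p$.
\item $H^i(K_{C(I)};\Q)=0$ for every critical pair $(I,i)$.
\end{enumerate}
\end{thml}

For non-flag complexes of dimension at least $4$, and for the finitely many exceptional primes in Theorem C, we do not obtain a criterion which is both necessary and sufficient. Proposition \ref{sufficient} gives a sufficient condition for every $K$ and $p$.

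Our reduction to an obstruction problem, by means of Lannes' $T$-functor, follows the strategy of \cite{NR2}. Theorem A is a $p$-adic relative of Sullivan's criterion for formality by grading automorphisms \cite{Su}. The obstruction groups resemble the description of the low-degree cotangent cohomology of Stanley--Reisner rings by K. Altmann and J. Christophersen \cite{AC}. Regluing a torus action over its orbit space was used for other non-rigidity results by O. Goertsches, P. Konstantis and L. Zoller \cite{GKZ}.

Section 1 sets up the obstruction theory, and Section 2 proves Theorem A by approximating a diagram of mapping spaces by diagrams with finite homotopy groups. In Section 3 we compute the obstruction groups and show that the obstructions we need have no indeterminacy. Section 4 constructs spaces with prescribed obstructions. Theorems B and C, with examples, are in Section 5.

\section{Background on Davis--Januszkiewicz spaces}

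We fix a prime $p$ and a finite simplicial complex $K$, all of whose vertices are faces. Completion is that of Bousfield and Kan \cite{BK}.

\subsection{Realizations}

We regard $K$ as a poset which includes the empty face. For a subposet $P$, let $|P|$ be its order complex. In particular $|K|$ is a cone, of dimension $\dim K+1$. We write $K_I$ for the full subcomplex on $I\subseteq V$, $\lk\sigma$ for the link of $\sigma$, and $\st\sigma=\{\tau:\tau\cup\sigma\in K\}$.

Let $B$ be a topological abelian group model for $\mathbb{C}P^\infty$, written additively. Then $\DJs(K)=\bigcup_{\sigma\in K}B^\sigma\subseteq B^V$. Put
$$
D_\sigma=\DJs(\st\sigma)=B^\sigma\times\DJs(\lk\sigma).
$$
For $q\in|K|$, let $\sigma(q)$ be the smallest member of the chain which carries $q$. For $Q\subseteq|K|$ put
$$
h(Q)=\{(q,b)\in Q\times B^V : b\in B^{\sigma(q)}\}.
$$
Thus $h(|P|)=\hocolim_{\sigma\in P}B^\sigma$. The projections $h(|K|)\to\DJs(K)$ and $h(|K_{\ge\sigma}|)\to D_\sigma$ are homotopy equivalences, where $K_{\ge\sigma}$ is the poset of faces containing $\sigma$; see \cite[\S2]{NR1}.

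A $p$-adic realization $X$ has mod $p$ cohomology $\F_p[K]$. It is simply connected, and its homotopy groups are finitely generated $\Z_p$-modules. We say that $X$ is \emph{standard} if some map $\DJs(K)\to X$ induces the identity of $\Z_p[K]$.

\begin{lmm}\label{marking}
A realization is standard if and only if it is homotopy equivalent to $\DJs(K)^\wedge_p$.
\end{lmm}

\begin{proof}
It is enough to realize each graded automorphism of $\Z_p[K]$ by a self-equivalence of $\DJs(K)^\wedge_p$. Such an automorphism permutes the minimal primes. So the dual automorphism of $\Z_p^V$ permutes the submodules $\Z_p^\mu$, for $\mu$ a facet. It therefore acts on the poset $\mathcal L$ of intersections of facets, and on $\hocolim_{\sigma\in\mathcal L}K(\Z_p^\sigma,2)$. The $p$-completion of this space is $\DJs(K)^\wedge_p$.
\end{proof}

\subsection{Mapping spaces}

Let $X$ be a realization, $\sigma\in K$, and $k$ a nonzero integer. Let $X^k_\sigma\subseteq\Map(B^\sigma,X)$ consist of the maps whose effect on $H^2(-;\Z_p)$ is $k$ times that of the restriction $\Z_p[K]\to\Z_p[\sigma]=H^*(B^\sigma;\Z_p)$. Put $X_\sigma=X^1_\sigma$.

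\begin{prop}\label{maps}
\begin{enumerate}[(i)]
\item The space $X_\sigma$ is $p$-complete, and evaluation at $0$ identifies $H^*(X_\sigma;\Z_p)$ with the quotient $\Z_p[\st\sigma]$ of $\Z_p[K]$.
\item Precomposition with multiplication by $k$ is an equivalence $k^*\colon X_\sigma\to X^k_\sigma$.
\end{enumerate}
\end{prop}

\begin{proof}
We use two theorems of Lannes \cite[\S3]{La}. Let $E$ be an elementary abelian $p$-group and $Y$ a $p$-complete space with mod $p$ cohomology of finite type. First, $[BE,Y]$ is the set of maps of unstable algebras $\varphi\colon H^*(Y;\F_p)\to H^*(BE;\F_p)$. Second, if $T_EH^*(Y;\F_p)$ is of finite type and concentrated in even degrees, then $\Map(BE,Y)_\varphi$ is $p$-complete with cohomology the component $(T_EH^*(Y;\F_p))_\varphi$.

Let $Y$ be a realization of a complex $L$. Let $\varphi$ come from a homomorphism $E\to(S^1)^\rho$, with $\rho\in L$, which is nontrivial in each coordinate. Apply the exact functor $T_E$ to
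$$
0\to\F_p[L]\to\prod_{\tau\in L}\F_p[\tau]\to\prod_{\tau,\tau'\in L}\F_p[\tau\cap\tau'] .
$$
The part of $T_E\F_p[\tau]$ which lies over $\varphi$ is $\F_p[\tau]$ if $\rho\subseteq\tau$, and is zero otherwise. Hence:
\begin{equation}\label{lannes}
\Map(BE,Y)_\varphi\text{ is $p$-complete, and evaluation induces }\F_p[L]\to\F_p[\st\rho].
\end{equation}
In particular evaluation is an equivalence when $\st\rho=L$.

(ii) If $k$ is prime to $p$, then multiplication by $k$ is a mod $p$ equivalence of $B^\sigma$. Multiplication by $p$ has fibre $BE$, with $E=(\Z/p)^\sigma$, and $\Map(BE,X)_0\simeq X$ by \eqref{lannes} with $\rho=\emptyset$. By Zabrodsky's lemma \cite[\S3]{Dw}, $p^*$ is an equivalence from $\Map(B^\sigma,X)$ onto the space of maps which are null on $BE$. These are the maps which vanish on $H^2(X;\F_p)$. So $p^*$ restricts to an equivalence $X^k_\sigma\to X^{pk}_\sigma$ for every $k$, and (ii) follows.

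(i) Let $T=K(\Z_p^V,1)$ be the completed torus, and let $A_n=(\Z/p^n)^\sigma$ be the finite subgroups of its $\sigma$-coordinates. The classes $x_v$ give a map $X\to BT$. If $Z$ is its fibre, then $X\simeq Z_{hT}$. Let $Y_n$ be the space of maps $BA_n\to X$ which lift the homotopy class of the inclusion $BA_n\to BT$. Since that component of $\Map(BA_n,BT)$ is equivalent to $BT$, we have $Y_n\simeq(Z^{hA_n})_{hT}$. Here $T$ acts on $Z^{hA_n}$ through $T/A_n$; see \cite[\S10]{DW} for the formalism. The map $\hocolim BA_n\to B^\sigma$ is a mod $p$ equivalence, so $X_\sigma\simeq\holim Y_n$. It suffices to prove (i) for $Y_1$ and to show that each $Y_{n+1}\to Y_n$ is an equivalence.

By \eqref{lannes}, $Y_1$ is $p$-complete with mod $p$ cohomology $\F_p[\st\sigma]$. So $H^*(Y_1;\Z_p)$ is a torsion-free quotient of $\Z_p[K]$ in which $x_\sigma=\prod_{v\in\sigma}x_v$ is not a zero divisor. The kernel of $\Z_p[K]\to\Z_p[\st\sigma]$ is annihilated by $x_\sigma$, so it maps to zero. Comparing ranks gives $H^*(Y_1;\Z_p)=\Z_p[\st\sigma]$.

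Suppose that $Y_n\simeq Y_1$, and put $Y'=(Z^{hA_n})_{h(T/A_n)}$. Let $x'_v$ be the basis of $H^2(B(T/A_n);\Z_p)$ which pulls back to $p^nx_v$ for $v\in\sigma$ and to $x_v$ otherwise. The maps from $Y_n$ and from $Y'$ to $K(\Z_p^\sigma,2)$, given by the $x_v$ and by the $x'_v$ with $v\in\sigma$, have the same fibre. This fibre is simply connected and $p$-complete. Its cohomology is $\Z_p[\lk\sigma]$, because $\Z_p[\st\sigma]$ is free over $\Z_p[\sigma]$. By the Leray--Hirsch theorem, $H^*(Y';\Z_p)$ has a basis consisting of the monomials in the $x'_v$ with support in $\st\sigma$. Hence it embeds in $H^*(Y_n;\Z_p)$, and $Y'$ is a realization of $\st\sigma$.

Now take $E=A_{n+1}/A_n$. The space $(Z^{hA_{n+1}})_{h(T/A_n)}$ is the space of maps $BE\to Y'$ which lift the class of the inclusion $BE\to B(T/A_n)$. By \eqref{lannes}, with $L=\st\sigma$ and $\rho=\sigma$, evaluation is an equivalence from this space to $Y'$. Passing to fibres over $B(T/A_n)$ gives $Z^{hA_{n+1}}\simeq Z^{hA_n}$, and so $Y_{n+1}\simeq Y_n$.
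\end{proof}

In particular $X_\sigma$ is simply connected. The group $\pi_2X_\sigma$ has a natural basis $u_a$, dual to the $x_a$ and indexed by the vertices of $\st\sigma$. When $X=\DJs(K)^\wedge_p$, the adjoint of the addition map $D_\sigma\times B^\sigma\to\DJs(K)$ is a natural $p$-completion $D_\sigma\to X_\sigma$.

\subsection{Sections and obstructions}

A \emph{diagram} is a contravariant functor on $K$; examples are $D_\bullet$ and $X_\bullet$. A \emph{section} of a diagram of spaces $F$ over a subcomplex $Q\subseteq|K|$ is a compatible family of maps from the simplices $\sigma_0<\dots<\sigma_n$ of $Q$ to $F_{\sigma_0}$. The sections over $|K|$ form the space $\Gamma F=\holim F$.

A section of $X_\bullet$ over $Q$ is the same as a map $h(Q)\to X$ whose restriction over each vertex $\sigma$ lies in $X_\sigma$. Thus
\begin{equation}\label{standard}
X\text{ is standard if and only if }\Gamma X_\bullet\ne\emptyset .
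\end{equation}

Let $F$ be a diagram of simply connected spaces. Put $\Gamma_jF=\Gamma(P_jF)$, where $P_j$ is the Postnikov section. We use the following standard facts, all natural in $F$ \cite{Bo,DK}.
\begin{enumerate}[(O1)]
\item Sections over the $2$-skeleton exist. A section $s$ over the $i$-skeleton, $i\ge2$, has an obstruction class $o(s)\in\hl{i+1}\pi_iF$. If $o(s)=0$, then there is a section over the $(i+1)$-skeleton.
\item Such an $s$ determines an element of $\pi_0\Gamma_{i-1}F$. This element lifts to $\pi_0\Gamma_iF$ if and only if $o(s)=0$.
\item The group $\hl{j}\pi_jF$ acts on $\pi_0\Gamma_jF$. Its orbits are the nonempty fibres of $\pi_0\Gamma_jF\to\pi_0\Gamma_{j-1}F$.
\end{enumerate}

Let $S\subseteq K$ be a subcomplex, $U=K\smallsetminus S$ the complementary poset, and $M$ an abelian group. Write $M[S]$ for the diagram which is constant with value $M$ on $S$ and is zero on $U$. Its higher limits are computed by the cochain complex $C^*(|K|,|U|;M)$. Since $|K|$ is contractible,
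\begin{equation}\label{limits}
\hl{i+1}M[S]=H^{i+1}(|K|,|U|;M)\cong\widetilde H^i(|U|;M)\qquad(i\ge1).
\end{equation}
The space $|U|$ is homotopy equivalent to the complement of $S$ in the geometric realization of $K$. For $I\subseteq V$ we set
$$
S(I)=\bigcap_{a\in I}\st a,\qquad U(I)=K\smallsetminus S(I).
$$

\section{Unstable Adams operations and finite approximations}

An unstable Adams operation of degree divisible by $p$ acts as a contraction on the diagram $X_\bullet$. We show that this forces a section to exist, first for finite approximations of the diagram and then in the limit.

\begin{lmm}\label{contraction}
Let $F$ be a diagram of simply connected $p$-complete spaces with mod $p$ homology of finite type. Suppose that $F$ has a self-map $\Psi$ which is zero on $\widetilde H_*(F_\sigma;\F_p)$ for each $\sigma$. Then $\Gamma F\ne\emptyset$.
\end{lmm}

\begin{proof}
Let $R_m$ be the $m$-th stage of the Bousfield--Kan tower for $\F_p$, and put $F^m=P_mR_mF$. Each $F^m_\sigma$ has finitely many nonzero homotopy groups, all of them finite, and $F\simeq\holim_mF^m$. Since $|K|$ is a finite complex, $\pi_0\Gamma F^m$ is a finite set.

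The mapping telescope of $\Psi$ on $F_\sigma$ is $\F_p$-acyclic. The functor $P_mR_m$ commutes with telescopes and takes $\F_p$-acyclic spaces to contractible ones. So the telescope of $\Psi$ on each $F^m_\sigma$ is contractible. The finite homotopy limit $\Gamma$ also commutes with telescopes. Hence the telescope of $\Psi$ on $\Gamma F^m$ is contractible, and in particular $\Gamma F^m\neq\emptyset$.

An inverse limit of nonempty finite sets is nonempty, and $\pi_0\Gamma F$ maps onto $\lim_m\pi_0\Gamma F^m$.
\end{proof}

\begin{thm}\label{adams}
A $p$-adic realization $X$ of $K$ is standard if and only if it admits an unstable Adams operation whose degree is a nonzero multiple of $p$.
\end{thm}

\begin{proof}
Multiplication by $k$ on $B^V$ preserves $\DJs(K)$, so a standard realization has operations of all degrees.

Conversely, let $\psi$ have degree $k\ne0$, with $p\mid k$. We have maps of diagrams
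$$
X_\bullet\xrightarrow{\ \psi_*\ }X^k_\bullet\xleftarrow{\ k^*\ }X_\bullet ,
$$
and $k^*$ is an equivalence by Proposition \ref{maps}(ii). After replacing $X_\bullet$ by an equivalent cofibrant and fibrant diagram, we obtain a self-map $\Psi=(k^*)^{-1}\psi_*$. It covers $\psi$ under evaluation at $0$. By Proposition \ref{maps}(i), $\widetilde H^*(X_\sigma;\F_p)$ is generated by the classes $x_v$, and $\Psi^*x_v=kx_v=0$. Now apply Lemma \ref{contraction} and \eqref{standard}.
\end{proof}

\section{The obstruction groups}

The obstructions for a realization $X$ lie a priori in groups which depend on $X$. We first replace them by groups which depend only on $K$, and then compute these groups.

\subsection{A sufficient condition for rigidity}

\begin{prop}\label{sufficient}
If $\hl{i+1}(\pi_iD_\bullet\otimes\Z_p)=0$ for all $i\ge2$, then $K$ is $p$-rigid.
\end{prop}

\begin{proof}
Let $X$ be a realization, and suppose that $X_\bullet$ has a section $s$ over the $i$-skeleton. By (O1) and induction on $i$, it suffices to show that $\pi_iX_\bullet\cong\pi_iD_\bullet\otimes\Z_p$ as diagrams. For $i=2$ this follows from Proposition \ref{maps}, so let $i\ge3$.

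Let $Y_\sigma=h(Q)$, where $Q$ is the $i$-skeleton of $|K_{\ge\sigma}|$. The projection $Y_\sigma\to D_\sigma$ is $i$-connected. The group $B^\sigma$ acts on $Y_\sigma$ by translation. Composing this action with $s$ and taking the adjoint gives a map $Y_\sigma\to X_\sigma$, natural in $\sigma$. It carries each $x_v$ to $x_v$.

For the rest of the proof, complete all spaces and use $p$-completed integral homology. The groups $H_*X_\sigma$ and $H_*D_\sigma$ embed in $H_*B^V$, with the same image. Since $Y_\sigma$ contains $B^\tau$ for every $\tau\supseteq\sigma$, the map $H_*Y_\sigma\to H_*X_\sigma$ is onto in every degree. It is bijective below degree $i$. So $Y_\sigma\to X_\sigma$ is $i$-connected, and by the relative Hurewicz theorem the composite
$$
\pi_{i+1}(X_\sigma,Y_\sigma)\xrightarrow{\ \partial\ }\pi_iY_\sigma\xrightarrow{\ \eta\ }H_iY_\sigma
$$
is an isomorphism onto $N=\ker(H_iY_\sigma\to H_iB^V)$. Here $\eta$ is the Hurewicz map. Its image lies in $N$, because $\pi_iB^V=0$. Therefore
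$$
\pi_iY_\sigma=\ker\eta\oplus\operatorname{im}\partial ,
$$
and $\ker\eta\to\pi_iX_\sigma$ is an isomorphism. The same argument applies with $D_\sigma$ in place of $X_\sigma$. Both isomorphisms are natural in $\sigma$.
\end{proof}

\subsection{Computation of the groups}

A vertex $a$ belongs to $\st\sigma$ if and only if $\sigma\in\st a$. So
\begin{equation}\label{pi2}
\pi_2D_\bullet=\bigoplus_{a\in V}\Z[S(\{a\})],
\end{equation}
with generators $u_a$.

For any complex $L$ with vertex set $V'$, the group $\pi_3\DJs(L)\cong H_4(B^{V'},\DJs(L))$ is free on the Whitehead products $[u_a,u_b]$ indexed by the non-edges of $L$. The product $[u_a,u_b]$ is zero if $\{a,b\}$ is an edge. It follows that
\begin{equation}\label{pi3}
\pi_3D_\bullet=G\oplus\bigoplus_{\{a,b\}\notin K}\Z[S(\{a,b\})],
\end{equation}
where $G$ is spanned by the products belonging to edges of $K$. The diagram $G$ vanishes on the empty face. Hence $\hl{n}G=0$ for $n>\dim K$.

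Now let $K$ be flag. The projections $e_I$ of $\DJs(K)$ onto $\DJs(K_I)$ satisfy $e_Ie_{I'}=e_{I\cap I'}$. They give a decomposition
$$
\pi_i\DJs(K)=\bigoplus_{I\subseteq V}\pi_i^I ,
$$
in which $e_{I'}$ acts on $\pi_i^I$ as the identity if $I\subseteq I'$ and as zero otherwise. Every star in $K$ is a full subcomplex, and $\st\sigma$ contains $I$ exactly when $\sigma\in S(I)$. Moreover $U(I)$ is the poset of faces which meet $C(I)$, so $|U(I)|\simeq K_{C(I)}$. Thus
\begin{equation}\label{piflag}
\pi_iD_\bullet=\bigoplus_I\pi_i^I[S(I)],\qquad
\hl{i+1}\pi_iD_\bullet=\bigoplus_IH^i(K_{C(I)};\pi_i^I)\qquad(i\ge2).
\end{equation}

\begin{lmm}\label{critical}
Let $K$ be flag. Then $\pi_i^I\otimes\Q$ is spanned by iterated Whitehead products of $i-1$ classes $u_a$ in which exactly the vertices of $I$ occur. It is nonzero if and only if $(I,i)$ is critical.
\end{lmm}

\begin{proof}
By \cite[\S9]{PR}, the Lie algebra $\pi_*(\Omega\DJs(K))\otimes\Q$ is generated by the degree one classes $u_v$, and its enveloping algebra is
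$$
\Q\langle u_v:v\in V\rangle\big/\big(u_v^2\text{ for }v\in V,\ \ u_vu_w+u_wu_v\text{ for edges }\{v,w\}\big).
$$
This gives the first assertion, and shows that $\pi_i^I\otimes\Q=0$ for $i\le\#I$.

If $I$ is not irreducible, then $K_I$ is a join, $\DJs(K_I)$ is a product, and $\pi_i^I=0$. If $I$ is a vertex or a non-edge, then $\DJs(K_I)$ is $B$ or $B\vee B$. The claim follows in these cases, since $\pi_i(B\vee B)=\pi_iS^3$ for $i\ge3$.

Suppose that $I$ is irreducible with $n\ge3$ elements, and that $i-1\ge n$. Call two words in $V$ equivalent if they differ by interchanging consecutive letters which form an edge. Up to signs, the enveloping algebra has a basis indexed by the classes which contain no word with two consecutive equal letters.

Choose $v_1\in I$ such that $I\smallsetminus\{v_1\}$ is still irreducible. Enumerate $I$ as $v_1,\dots,v_n$ so that each $v_j$, $j\geq2$, forms a non-edge with an earlier vertex. Choose $y\in I\smallsetminus\{v_1\}$ forming a non-edge with $v_n$. Let $w$ be the word $v_1\cdots v_n\,y\,v_n\,y\,v_n\cdots$, cut off at length $i-1$.

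Any two equal letters of $w$ are separated by a letter which forms a non-edge with them, so $w$ gives a basis element. Every word equivalent to $w$ begins with $v_1$. Since $v_1$ occurs only once, $w$ is the only monomial beginning with $v_1$ in the expansion of the left-normed bracket of its letters. This bracket is therefore nonzero.
\end{proof}

\subsection{Partial sections of a standard realization}

One nonzero obstruction does not in general rule out a section, since another choice on a lower skeleton might succeed. The next result removes this difficulty.

\begin{prop}\label{partial}
Let $X$ be a standard realization, and let $s$ be a section of $X_\bullet$ over the $i$-skeleton.
\begin{enumerate}[(i)]
\item If $i=2$ or $i=3$, then $o(s)=0$.
\item If $K$ is flag, then $o(s)$ has finite order.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $X=\DJs(K)^\wedge_p$, and identify $F=X_\bullet$ with the completion of $D_\bullet$. The base points form a section, which we denote by $0$.

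Any $t\in\Gamma F$ gives a map $\DJs(K)\to X$ inducing the identity of $\Z_p[K]$, and hence a self-equivalence of $X$. Composition with it is a self-equivalence $g_t$ of the diagram $F$. This is the identity on $\pi_2F$, and it carries the component of $0$ to that of $t$.

We also need a consequence of the naturality of (O3). Let $g$ and $g'$ be self-equivalences of a diagram which are the identity on $\pi_j$. Suppose that $g(0)=u\cdot0$ and $g'(0)=u'\cdot0$ in $\pi_0\Gamma_j$. Then
\begin{equation}\label{add}
gg'(0)=g(u'\cdot0)=u'\cdot g(0)=(u+u')\cdot0 .
\end{equation}

(i) By (O2) it suffices to show that $\pi_0\Gamma F\to\pi_0\Gamma_jF$ is onto for $j=1,2$. The space $\Gamma_1F$ is contractible. So $\pi_0\Gamma_2F$ is a single orbit of
$$
\hl{2}\pi_2F=\bigoplus_aH^2(|K|,|U(\{a\})|;\Z_p).
$$
An element $u$ of the $a$-th summand is represented by a map $(|K|,|U(\{a\})|)\to(B^\wedge_p,0)$. For $\sigma\in\st a$, the space $F_\sigma$ contains the $a$-th coordinate $B^\wedge_p$. So this map is a section $t$ of $F$, and its image in $\pi_0\Gamma_2F$ is $u\cdot0$. By \eqref{add}, composites of the equivalences $g_t$ carry $0$ to every element of $\pi_0\Gamma_2F$.

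(ii) Let $F'$ be the rationalization of $F$. Let $\mathcal G$ be the group of homotopy classes of self-equivalences of the diagram $F'$ which are the identity on $\pi_2$. By Lemma \ref{critical} they are the identity on all homotopy groups.

We claim that $\mathcal G$ is transitive on $\pi_0\Gamma_jF'$ for every $j$. Granting this, every element of $\pi_0\Gamma_{i-1}F'$ lifts to $\pi_0\Gamma F'$. Then $o(s)$ vanishes in $\hl{i+1}\pi_iF'=(\hl{i+1}\pi_iF)\otimes\Q$, as required.

The claim is trivial for $j=1$. By induction and (O3), it suffices to show that $u\cdot0\in\mathcal G\cdot0$ for every $u\in\hl{j}\pi_jF'$. By \eqref{add} we need only consider additive generators.

By \eqref{piflag}, this group is the sum of the groups $H^j(|K|,|U(I)|;\Z)\otimes\pi_j^I\otimes\Q_p$. We may ignore those $I$ for which $U(I)$ is empty. For the others, $|K|/|U(I)|$ is equivalent to a suspension. So every class in its $j$-th cohomology has a nonzero multiple which is induced by a map to $S^j$ \cite{Se}. We may therefore take as generators the elements
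$$
p^{-n(j-1)}\,\xi\otimes\ell\qquad(n\ge0),
$$
where $\xi$ is induced by a map $|K|/|U(I)|\to S^j$ and $\ell\in\pi_j^I\otimes\Z_p$.

The composite $|K|/|U(I)|\to S^j\xrightarrow{\ell}\DJs(K_I)^\wedge_p$ is a section $t$ of $F$, because $K_I\subseteq\st\sigma$ for $\sigma\in S(I)$. Its image in $\pi_0\Gamma_jF'$ is $(\xi\otimes\ell)\cdot0$. Multiplication by $p$ on $B^V$ defines a self-map $\psi$ of $F$ which fixes $0$. By Lemma \ref{critical}, it acts on $\pi_mF'$ as $p^{m-1}$ for every $m$, so it is invertible on $F'$. The element $\psi^{-n}g_t\psi^n$ of $\mathcal G$ carries $0$ to $(p^{-n(j-1)}\xi\otimes\ell)\cdot0$. This proves the claim.
\end{proof}

\section{Twisted Davis--Januszkiewicz spaces}

We now construct realizations with nonzero obstructions. We cut $\DJs(K)$ along the boundary of a neighbourhood of a subcomplex, and glue it back after a translation in $B^V$.

\subsection{The construction}

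Fix $I\subseteq V$ of one of the following kinds: a single vertex, a non-edge, or an irreducible set in a flag complex. Write $S=S(I)$ and $U=U(I)$, and put
$$
J=\{\sigma\cup\rho:\sigma\in S,\ \rho\in K_I\},\qquad W=K\smallsetminus J,\qquad U_0=\{\tau\in U:\tau\cap I\ne\emptyset\}.
$$
In each case $J$ is a subcomplex of $K$. We have $W\subseteq U$ and $J\smallsetminus S\subseteq U_0$, and $U_0$ is closed upwards.

If $\#I=1$, then $U_0$ is empty. If $\#I\ge2$, then no face in $S$ meets $I$. In that case $U_0$ consists of all the faces which meet $I$, so $|U_0|\simeq K_I$, a complex of dimension at most $\#I-2$. In all cases,
\begin{equation}\label{relative}
H^i(|U|,|U_0|;\Z)\cong H^i(|U|;\Z)\qquad\text{for }i\ge\#I+1 .
\end{equation}

Each $q\in|K|$ has join coordinates $q=(1-t)z+ty$, with $z\in|J|$ and $y\in|W|$. Let $Q_+$, $Q_0$ and $Q_-$ be the subspaces given by $t\ge\frac12$, $t=\frac12$ and $t\le\frac12$. Given a cellular map
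$$
\gamma\colon(|U|,|U_0|)\to(\DJs(K_I),0),
$$
define $\phi\colon h(Q_+)\to B^V$ by $\phi(q,b)=b+\gamma(y)$.

This map takes $h(Q_0)$ into $\DJs(J)$. Indeed, if $q\in Q_0$, then $\sigma(q)\in J$. If $\sigma(q)\in S$, the assertion follows from the definition of $J$. Otherwise $\sigma(q)\in U_0$, so $y\in|U_0|$ and $\gamma(y)=0$.

\begin{defi}
The \textbf{twisted Davis--Januszkiewicz space} $X(\gamma)$ is obtained by attaching $h(Q_+)$ to $\DJs(J)$ along $\phi\colon h(Q_0)\to\DJs(J)$.
\end{defi}

The space $h(Q_-)$ deformation retracts onto $h(|J|)$, so its projection to $\DJs(J)$ is an equivalence. Hence $X(0)\simeq\DJs(K)$. For any $\gamma$, the map $\phi$ and the inclusion of $\DJs(J)$ combine to a map $X(\gamma)\to B^V$. This defines classes $x_v\in H^2(X(\gamma);\Z)$.

\begin{prop}\label{cohomology}
The space $X(\gamma)$ is simply connected, and the classes $x_v$ define an isomorphism $\Z[K]\cong H^*(X(\gamma);\Z)$.
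\end{prop}

\begin{proof}
The quotient $X(\gamma)/\DJs(J)=h(Q_+)/h(Q_0)$ does not depend on $\gamma$. It is therefore equivalent to $\DJs(K)/\DJs(J)$. It follows that $X(\gamma)$ is simply connected, and that its cohomology is free, is concentrated in even degrees, and has the same ranks as $\Z[K]$.

For $\tau\in K$, define $j_\tau\colon B^\tau\to X(\gamma)$ as follows. It is the inclusion into $\DJs(J)$ if $\tau\in J$, and the inclusion of the fibre of $h(Q_+)$ over the vertex $\tau$ if $\tau\in W$. These maps induce an injection $H^*(X(\gamma);\Z)\to\prod_\tau\Z[\tau]$. Indeed, a class in the kernel vanishes on $\DJs(J)$, so it comes from the quotient. The cohomology of the quotient is detected by the $j_\tau$ with $\tau\in W$, as one sees from the case $\gamma=0$.

The composite of $j_\tau$ with $X(\gamma)\to B^V$ is a translate of the inclusion. So the subring generated by the $x_v$ maps isomorphically onto $\Z[K]\subseteq\prod_\tau\Z[\tau]$, which is an additive direct summand. This subring is thus a direct summand of $H^*(X(\gamma);\Z)$ of full rank in each degree.
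\end{proof}

\subsection{The obstruction of a twisted space}

Let $i\ge2$. Let $\ell\in\pi_i\DJs(K_I)$ be an iterated Whitehead product of $i-1$ classes $u_a$, $a\in I$; for $i=2$ this means a single class $u_a$. Let $c\in C^i(|U|,|U_0|;\Z)$ be a cocycle. We say that $\gamma$ has \emph{type $(c,\ell)$} if it sends the $(i-1)$-skeleton of $|U|$ to $0$ and represents $c(e)\ell$ on each $i$-simplex $e$.

Put $X=X(\gamma)^\wedge_p$. This is a realization of $K$ by Proposition \ref{cohomology}. For $\sigma\in S$ we can form the Whitehead product $\ell$ in $\pi_iX_\sigma$. This defines a map of diagrams $\ell_*\colon\Z[S]\to\pi_iX_\bullet$.

\begin{prop}\label{twist}
If $\gamma$ has type $(c,\ell)$, then $X_\bullet$ has a section $s$ over the $i$-skeleton such that $\pm o(s)$ is the image of $[c]$ under
$$
H^i(|U|;\Z)\cong\hl{i+1}\Z[S]\xrightarrow{\ \ell_*\ }\hl{i+1}\pi_iX_\bullet .
$$
\end{prop}

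\begin{proof}
Let $Q'\subseteq|K|$ be the union of $|W|$ and the simplices which have at most $i$ vertices in $W$. For $q\in Q'\cap Q_0$, the coordinate $y$ lies in the $(i-1)$-skeleton, so $\gamma(y)=0$. Hence the inclusion of $h(Q'\cap Q_+)$ and the projection $h(Q'\cap Q_-)\to\DJs(J)$ fit together to a map $h(Q')\to X(\gamma)$. This is a section of $X_\bullet$ over $Q'$.

The complex $Q'$ contains the $i$-skeleton; let $s$ be the restriction to it. It also contains all the $(i+1)$-simplices except those of the form
$$
\Delta=(\sigma<\tau_0<\dots<\tau_i),\qquad\sigma\in J,\quad\tau_0,\dots,\tau_i\in W .
$$
Such a simplex is a cone on $e=(\tau_0<\dots<\tau_i)$. Push the given map $B^\sigma\times\partial\Delta\to X(\gamma)$ across $B^\sigma\times(\Delta\cap Q_+)$. It becomes a map $B^\sigma\times\partial(\Delta\cap Q_-)\to\DJs(J)$. This map is $(b,y)\mapsto b+\gamma(y)$ on the face $\Delta\cap Q_0\cong e$, and is the projection to $B^\sigma$ elsewhere.

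If $\sigma\notin S$, then $e$ lies in $|U_0|$, and both $c(e)$ and the obstruction on $\Delta$ are zero. If $\sigma\in S$, the adjoint of addition $\DJs(K_I)\to X_\sigma$ preserves the classes $u_a$. The obstruction on $\Delta$ is then $\pm c(e)\ell$, with a sign which depends only on $i$.

A simplex of $|U|$ which is not in $|W|$ has its smallest vertex in $J\smallsetminus S$, so it lies in $|U_0|$. Thus $c$ is supported on $|W|$. Let $\tilde c\in C^i(|K|;\Z)$ be its extension by zero. Then $\delta\tilde c$ takes the value $c(e)$ on each simplex $\Delta$ as above, and vanishes on all other $(i+1)$-simplices. So the obstruction cocycle is $\pm\ell_*\delta\tilde c$. Finally, $\delta\tilde c$ represents the image of $[c]$ under the connecting isomorphism in \eqref{limits}.
\end{proof}

\begin{cor}\label{exotic}
Let $\gamma$ have type $(c,\ell)$. Then $X(\gamma)^\wedge_p\not\simeq\DJs(K)^\wedge_p$ in each of the following cases.
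\begin{enumerate}[(i)]
\item $I=\{a\}$, $\ell=u_a$, and $[c]\ne0$ in $H^2(|U|;\Z_p)$.
\item $I=\{a,b\}$ is a non-edge, $\ell=[u_a,u_b]$, and $[c]\ne0$ in $H^3(|U|;\Z_p)$.
\item $K$ is flag, $\ell$ is a nonzero element of $\pi_i^I\otimes\Q$, and $[c]\ne0$ in $H^i(|U|;\Q)$.
\end{enumerate}
\end{cor}

\begin{proof}
Otherwise $X=X(\gamma)^\wedge_p$ is standard, by Lemma \ref{marking}. Then $X_\bullet$ is equivalent to the completion of $D_\bullet$. The equivalence preserves the classes $u_a$, and hence their Whitehead products.

In cases (i) and (ii), \eqref{pi2} and \eqref{pi3} show that $\ell_*\colon\Z_p[S]\to\pi_iX_\bullet$ is split injective. In case (iii), \eqref{piflag} shows that it is split injective after tensoring with $\Q$. So the class $o(s)$ of Proposition \ref{twist} is nonzero in cases (i) and (ii), and has infinite order in case (iii). This contradicts Proposition \ref{partial}.
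\end{proof}

\section{Rigid and non-rigid complexes}

We now combine Proposition \ref{sufficient} with Corollary \ref{exotic}.

\subsection{Complexes of dimension at most three}

\begin{thm}\label{lowdim}
Let $\dim K\le3$. Then $K$ is $p$-rigid if and only if $H^2(|U(\{a\})|;\Z_p)=0$ for every vertex $a$ and $H^3(|U(\{a,b\})|;\Z_p)=0$ for every non-edge $\{a,b\}$. The first condition is necessary in all dimensions.
\end{thm}

\begin{proof}
Since $\dim|K|\le4$, the groups in Proposition \ref{sufficient} vanish for $i\ge4$. By \eqref{limits}, \eqref{pi2} and \eqref{pi3}, those for $i=2$ and $i=3$ are the direct sums of the groups in the statement. So the conditions are sufficient.

Suppose that $H^2(|U(\{a\})|;\Z_p)\ne0$, with $K$ of any dimension. Choose an integral class whose image in this group is nonzero. Represent it by a cellular map $\gamma\colon|U(\{a\})|\to B$ which is trivial on the $1$-skeleton. Then Corollary \ref{exotic}(i) applies.

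Suppose that $H^3(|U|;\Z_p)\ne0$ for $U=U(\{a,b\})$. By \eqref{relative}, some class in $H^3(|U|,|U_0|;\Z)$ has nonzero image in this group. Since $\dim|U|\le3$, Hopf's theorem represents that class by a map $|U|/|U_0|\to S^3$ which is trivial on the $2$-skeleton. Compose it with $[u_a,u_b]\colon S^3\to B\vee B$ and apply Corollary \ref{exotic}(ii).
\end{proof}

\begin{cor}
Let $p$ be any prime.
\begin{enumerate}[(i)]
\item Every graph, and every triangulation of a connected closed surface, is $p$-rigid.
\item The disjoint union of the boundary of a tetrahedron and a point is not $p$-rigid.
\item A triangulation of $S^3$ is $p$-rigid if and only if any two non-adjacent vertices have a common neighbour. In particular the boundary of the $600$-cell is not $p$-rigid.
\end{enumerate}
\end{cor}

\begin{proof}
(i) All the groups in Theorem \ref{lowdim} vanish for a graph. For a connected closed surface, the complement of a star is a surface with no closed component, so it has no cohomology above degree one.

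(ii) If $a$ is the isolated point, then $|U(\{a\})|\cong S^2$.

(iii) By Alexander duality, the complement of a star is acyclic. Again by duality, the third cohomology of the complement of $\st a\cap\st b$ is nonzero exactly when this intersection has no vertices.
\end{proof}

\subsection{Flag complexes}

\begin{thm}\label{flag}
Let $K$ be flag. If $H^i(K_{C(I)};\Q)=0$ for every critical pair $(I,i)$, then $K$ is $p$-rigid for all but finitely many $p$. Otherwise there is a simply connected space $Y$ with $H^*(Y;\Z)\cong\Z[K]$ such that $Y^\wedge_p\not\simeq\DJs(K)^\wedge_p$ for every prime $p$.
\end{thm}

\begin{proof}
The groups $\hl{i+1}\pi_iD_\bullet$ are finitely generated, and they vanish for $i>\dim K$. Under the first hypothesis they are finite, by \eqref{piflag} and Lemma \ref{critical}. Proposition \ref{sufficient} then applies to every prime which divides none of their orders.

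Now suppose that $H^i(|U|;\Q)\ne0$ for some critical pair $(I,i)$, where $U=U(I)$. Keeping $I$ fixed, take $i$ as large as possible. If $\#I=1$, choose $\gamma\colon|U|\to B$ representing a class of infinite order, and apply Corollary \ref{exotic}(i).

Let $\#I\ge2$. By \eqref{relative}, there is a class $\xi\in H^i(|U|,|U_0|;\Z)$ whose image in $H^i(|U|;\Q)$ is nonzero. The square of $\xi$ has finite order. For $\#I=2$ this holds because $i=3$ is odd. For $\#I\ge3$ it holds because $H^{2i}(|U|,|U_0|;\Q)=0$, by the choice of $i$.

Hence a nonzero multiple of $\xi$ is induced by a map $|U|/|U_0|\to S^i$ \cite{Se}, which we may take to be trivial on the $(i-1)$-skeleton. By Lemma \ref{critical}, there is an iterated Whitehead product $\ell$ which is nonzero in $\pi_i^I\otimes\Q$. Let $\gamma$ be the composite of our map with $\ell\colon S^i\to\DJs(K_I)$. By Proposition \ref{cohomology} and Corollary \ref{exotic}(iii), the space $Y=X(\gamma)$ has the required properties.
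\end{proof}

\begin{cor}
Let $K$ be a flag complex with $H^d(K;\Q)\ne0$ for some $d\ge3$, such as a flag triangulation of a closed orientable $d$-manifold. If two non-adjacent vertices have no common neighbour, then $K$ is not $p$-rigid for any prime $p$.
\end{cor}

\begin{proof}
Let $a$ and $b$ be such vertices. Take $I=\{a,b\}$ if $d=3$, and add any third vertex to this set if $d\ge4$. Every other vertex forms a non-edge with $a$ or with $b$. So $I$ is irreducible, $C(I)=V$, and $(I,d)$ is critical.
\end{proof}

\end{document}
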